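\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Bounding the Ramsey number of fans by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fan $F_n$ consists of $n$ triangles with one common vertex. Chen, Yu and Zhao proved that its Ramsey number satisfies $9n/2-5\le r(F_n)\le 11n/2+6$ for all $n$. We give a short proof of this theorem, with slightly better additive constants. The upper bound comes from a weighted count of the vertices that have few neighbors in a large monochromatic clique. The Tutte--Berge formula is the only result we quote.
\end{abstract}

\noindent{\bf Keywords:} Ramsey numbers; fans; double counting.

\section{Introduction}

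The \emph{Ramsey number} $r(H)$ of a graph $H$ is the least $N$ for which every red-blue coloring of $E(K_N)$ contains a monochromatic copy of $H$. Classical results determine or bound this number for graphs made of $n$ triangles. For $n\ge2$ disjoint triangles it equals $5n$ (Burr, Erd\H{o}s and Spencer~\cite{BES}), and for $n$ triangles on a common edge it is at most $4n+2$ (Rousseau and Sheehan~\cite{RS}).

Between these two graphs lies the \emph{fan} $F_n$, obtained by joining a vertex, the \emph{center}, to all vertices of a matching with $n$ edges. The main theorem of Chen, Yu and Zhao~\cite{CYZ} states that $9n/2-5\le r(F_n)\le 11n/2+6$ for every $n$. We give a simpler proof of it, in the following slightly stronger form.

\begin{theorem}\label{main}
For all integers $n\ge1$,
\[
9n/2-2\le r(F_n)\le \lceil 11n/2\rceil+3.
\]
\end{theorem}

Before \cite{CYZ}, the best upper bound was $6n$, due to Lin and Li~\cite{LL}. Since then, Dvo\v{r}\'ak and Metrebian~\cite{DM} have proved $r(F_n)\le 31n/6+15$, and Zhang and Chen~\cite{ZC} have proved $r(F_n)\ge\lceil 9n/2\rceil$ for $n\ge4$. DeBiasio and Wimbish~\cite{DW} showed that $(3+\sqrt3)n-8<r(F_n)\le(5+\varepsilon)n$ for $n\ge384/\varepsilon^2$, and Mi and Wang~\cite{MW} showed that $r(F_n)=(3+\sqrt3+o(1))n$. These bounds are stronger than Theorem~\ref{main} for large $n$, and the upper bounds need considerably longer arguments. Our contribution is the proof rather than the bound.

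As in \cite{CYZ}, we start from a large monochromatic clique $K$. The proof in \cite{CYZ} then uses Hall's theorem to attach a clique of the other color to each vertex of $K$, covers $K$ greedily by the neighborhoods of these cliques, and assembles a fan from all but the last of the cliques chosen. Versions of this covering procedure also appear in \cite{DM,MW}. We avoid it, and simply count the vertices outside $K$ according to their number of neighbors in $K$. Our first lemma supplies $K$, together with many vertices that see none or almost all of it.

\begin{lemma}\label{clique}
Let $n,d$ be positive integers with $3d\ge 2n+2$. Suppose that a red-blue colored complete graph has no monochromatic $F_n$, and that some vertex has degree $2n+d$ in one color. Then there are a monochromatic clique $K$ and a vertex set $Y$ disjoint from $K$ such that
\[
|K|\ge 2d-1,\qquad 2|K|+|Y|\ge 2n+2d,
\]
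and, in the color of $K$, each vertex of $Y$ has either no neighbor or at least $|K|-1$ neighbors in $K$.
\end{lemma}

The second lemma finds many vertices that see a small nonempty part of $K$. It involves only one color.

\begin{lemma}\label{count}
Let $G$ be a graph with no $F_n$, let $K$ be a clique in $G$ of order $k$, where $1\le k\le 2n$, and put $c=2n+1-k$. If every vertex of $K$ has degree at least $2n+e$, where $e\ge0$ is an integer, then at least $k+ek/c$ vertices outside $K$ have at least one and at most $c$ neighbors in $K$.
\end{lemma}

When $N=\lceil 11n/2\rceil+3$, the vertices produced by the two lemmas do not fit into $K_N$, and this is the whole proof of the upper bound. Besides the covering procedure, it dispenses with Hall's theorem and with the result of Lin and Li on matchings versus fans, both of which are used in \cite{CYZ}.

The new step is Lemma~\ref{count}, which combines a greedy matching with the standard device of weighting vertices by reciprocal degrees. Lemma~\ref{clique} is close to earlier work. Applying Tutte's theorem in a neighborhood and passing to a smallest component comes from \cite[Lemma~1.2]{CYZ}. A clique of order about $2d$ is given in \cite[Lemma~2.2]{DM}, and an asymptotic form of our two cases is \cite[Lemma~2.6]{MW}. We keep track of the set $Y$, and replace the explicit construction of matchings by a second application of the Tutte--Berge formula. For the lower bound we use a minor variant of the construction of Zhang and Chen~\cite{ZC}, which needs no case distinction.

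Section~2 fixes notation and states the Tutte--Berge formula. The two lemmas are proved in Section~3 and the theorem in Section~4. Section~5 comments on the sharpness of the count.

\section{Notation and preliminaries}

Graphs are finite and simple, and cliques are regarded as vertex sets. We write $[c]=\{1,\dots,c\}$. For a graph $G$, let $|G|$ be its order, $\nu(G)$ the number of edges in a maximum matching, and $o(G)$ the number of components of odd order. The neighborhood of a vertex $v$ is $N(v)$, and $d_K(v)=|N(v)\cap K|$ for a vertex set $K$. A graph contains $F_n$ exactly when some neighborhood spans a matching with $n$ edges, which we denote by $nK_2$. In particular, a graph with no $F_n$ has no clique of order $2n+1$.

\begin{theorem}[Tutte~\cite{Tutte}, Berge~\cite{Berge}]\label{TB}
Every graph $G$ has a vertex set $T$ such that $o(G-T)=|T|+|G|-2\nu(G)$.
\end{theorem}

We need it in the following form, which also holds with the colors exchanged.

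\begin{corollary}\label{parts}
In a red-blue colored complete graph, let $U$ be a set of at least $2n$ vertices that spans no red $nK_2$. Then some $W\subseteq U$ has a partition into
\[
q\ge |U\setminus W|+|U|-2n+2
\]
nonempty parts such that all edges between different parts are blue.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{TB} to the red graph $G$ on $U$, for which $\nu(G)\le n-1$. Let $W=U\setminus T$, and take the components of $G-T$ as the parts.
\end{proof}

\section{Proofs of Lemmas \ref{clique} and \ref{count}}

\begin{proof}[\bf Proof of Lemma \ref{clique}]
By symmetry, assume that some vertex has a red neighborhood $U$ of size $2n+d$. As $U$ spans no red $nK_2$, Corollary~\ref{parts} gives $W\subseteq U$ with parts $P_1,\dots,P_q$, joined to each other in blue, such that
\begin{equation}\label{q}
q\ge d+2\qquad\text{and}\qquad q+|W|\ge 2n+2d+2.
\end{equation}
Let $P_1$ be a smallest part and let $U'=W\setminus P_1$. Since $|W|\le 2n+d<4q$, we have $|P_1|\le3$.

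Suppose first that $|U'|<2n$, so that $|W|\le 2n+2$. Form a blue clique $K$ by taking one vertex from each part, and let $Y=W\setminus K$. Each vertex of $Y$ has at least $|K|-1$ blue neighbors in $K$. By \eqref{q}, $|K|=q\ge2d$ and $2|K|+|Y|=q+|W|\ge2n+2d$, as required.

Now suppose that $|U'|\ge2n$. The set $U'$ lies in the blue neighborhood of a vertex of $P_1$, so it spans no blue $nK_2$. Corollary~\ref{parts} gives $W'\subseteq U'$ with $q'$ parts, joined to each other in red, where
\[
q'\ge|U'\setminus W'|+|U'|-2n+2\ge2.
\]
Hence the red graph on $W'$ is connected, and so $W'\subseteq P_j$ for some $j\ge2$. Form a red clique $K$ by taking one vertex from each part of $W'$, and let $Y=U'\setminus P_j$. All edges between $Y$ and $K$ are blue, and $|U'\setminus W'|\ge|Y|\ge q-2\ge d$. By \eqref{q},
\[
|K|=q'\ge(q-2)+(|W|-3)-2n+2\ge2d-1.
\]
Finally, $2|K|+|Y|\ge5d-2\ge2n+2d$.
\end{proof}

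\begin{proof}[\bf Proof of Lemma \ref{count}]
Let $L$ be the set of vertices $x\notin K$ with $1\le d_K(x)\le c$. Fix $v\in K$. It has at least $2n+e-(k-1)=e+c$ neighbors outside $K$. List them as $x_1,x_2,\dots$ so that $d_K(x_1)\le d_K(x_2)\le\cdots$.

If $d_K(x_{e+i})>i$ for every $i\in[c]$, then we can match $x_{e+1},\dots,x_{e+c}$, in this order, to distinct vertices of $K\setminus\{v\}$. Pairing up the other $k-1-c=2(n-c)$ vertices of $K\setminus\{v\}$ gives $nK_2$ in $N(v)$, which is impossible. So $d_K(x_{e+i})\le i$ for some $i\in[c]$. Then each of $x_1,\dots,x_{e+i}$ lies in $L$ and has at most $i$ neighbors in $K$, whence
\[
\sum_{x\in L\cap N(v)}\frac1{d_K(x)}\ge\frac{e+i}{i}\ge1+\frac ec.
\]
Sum this inequality over $v\in K$. Each $x\in L$ contributes exactly $1$ to the left side, so $|L|\ge k+ek/c$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Lower bound}

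Let $m=\lfloor(n-1)/2\rfloor$, and let $H$ be the disjoint union of $K_{m,n-1}$ and $K_{2m+1}$. Then $|H|=n+3m$, all degrees in $H$ lie between $m$ and $n-1$, and $\nu(H)\le2m<n$. Add an independent set $A$ of $2n$ new vertices, each adjacent to all of $H$. Color the edges of the resulting graph blue and all other pairs red.

A vertex of $A$ has red degree $2n-1$, and a vertex of $H$ has red degree at most $|H|-1-m=n+2m-1<2n$. So there is no red $F_n$. No blue $F_n$ is centered in $A$, because $\nu(H)<n$. None is centered at a vertex $v$ of $H$ either, since every blue edge in the blue neighborhood of $v$ contains one of the at most $n-1$ neighbors of $v$ in $H$. Therefore $r(F_n)\ge3n+3m+1\ge9n/2-2$.

\subsection{Upper bound}

Let $N=\lceil11n/2\rceil+3$, and suppose that some red-blue coloring of $E(K_N)$ has no monochromatic $F_n$. Let $2n+d$ be the largest degree, and $2n+e$ the smallest, taken over all vertices and both colors. The two degrees of each vertex add up to $N-1$, so
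\begin{equation}\label{de}
d+e=N-4n-1\ge3n/2+2.
\end{equation}
As $d\ge e$, we have $d\ge3n/4+1$, and Lemma~\ref{clique} provides $K$ and $Y$. By symmetry we may take $K$ to be red. Its order $k$ satisfies
\[
3n/2+1\le2d-1\le k\le2n.
\]
Thus $d\le n$, and $e\ge n/2+2$ by \eqref{de}. Moreover $c=2n+1-k\le n/2$, so $k/c\ge3$ and $c<k-1$.

By Lemma~\ref{count} applied to the red graph, at least $k+3e$ vertices outside $K$ have between $1$ and $c$ red neighbors in $K$. None of them is in $Y$. Hence
\[
4n+d+e+1=N\ge k+|Y|+(k+3e)\ge2n+2d+3e,
\]
that is, $d+2e\le2n+1$. But $d+2e=(d+e)+e\ge2n+4$, a contradiction. \qed

\section{Concluding remarks}

Lemma~\ref{count} is sharp whenever $c$ divides $k$, by an example similar to the one in \cite[Section~5]{CYZ}. Split $K$ into $k/c$ sets of size $c$, and join each of them completely to its own set of $c+e$ new vertices, adding no other edges. Every vertex of $K$ has degree $2n+e$, and a matching in its neighborhood covers at most $(k-1)+(c-1)<2n$ vertices. The new vertices have degree $c$, which is less than $2n$ when $k\ge2$. So for $k\ge2$ this graph has no $F_n$, and it has exactly $k+ek/c$ vertices outside $K$.

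This explains the role of $Y$. When $d$ and $e$ are both close to $3n/4$ and $k$ is close to $3n/2$, the clique and the vertices counted in Lemma~\ref{count} may account for only about $21n/4$ vertices. The set $Y$ then contributes at least $n/2-o(n)$ more, which takes the total past $11n/2$.

\end{document}
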